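\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}

\title[The maximal rank property in codimension three]{The maximal rank property for complete intersections of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every artinian complete intersection in three variables over a field of characteristic zero, multiplication by a general form of any degree has maximal rank. The same holds for the first cohomology module of every rank two vector bundle on $\PP^2$. It follows that a complete intersection in four variables has the weak Lefschetz property as soon as one of its generators is general.
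\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A standard graded artinian algebra $A=\bigoplus A_i$ over a field $\Bbbk$ of characteristic zero has the \emph{maximal rank property (MRP)} if, for every $e\geq 1$ and a general form $g$ of degree $e$, each of the maps $\times g\colon A_i\to A_{i+e}$ is injective or surjective. Asking this only for $e=1$ gives the \emph{weak Lefschetz property (WLP)}. Asking it with $g$ a power of a general linear form gives the \emph{strong Lefschetz property (SLP)}. Thus the SLP implies the MRP, which implies the WLP, and neither implication can be reversed \cite{ZZ}.

The MRP is the property behind Fr\"oberg's conjecture \cite{Fr}, which amounts to saying that algebras defined by general forms have it; see \cite{MMR}. In three variables this is a theorem of Anick \cite{An}. Much less is known when the defining forms are arbitrary and only numerical data are prescribed. Altafi and Lundqvist \cite{AL} determined the numbers of generators that force the WLP for equigenerated monomial ideals. Their classification shows that for most numbers of generators exceeding the number of variables, the WLP can fail.

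For complete intersections, where these two numbers are equal, all three properties are conjectured to hold. The conjecture goes back to \cite{RRR}, and it is the central open problem of the subject; see also \cite[Corollary 3.2]{AL}. It is true for monomial complete intersections, and hence for general ones, by theorems of Stanley \cite{St} and Watanabe \cite{Wa}. It is also true in codimension at most two \cite{HMNW}.

For arbitrary complete intersections of codimension three there are two main results. Harima, Migliore, Nagel, and Watanabe \cite{HMNW} proved the WLP by applying the Grauert--M\"ulich theorem to the syzygy bundle. Marangone \cite{Ma} settled multiplication by forms of degree two, using Hulek's work \cite{Hu} on jumping lines of the second kind. For the Jacobian ring of a smooth plane curve of degree $d$, the particular map $A_{d-3}\to A_{2d-3}$ was treated by Favale and Pirola \cite{FP}. To our knowledge, maximal rank for all complete intersections of codimension three was not known for any $e\geq 3$. In higher codimension even the WLP is open. There, Boij, Migliore, Mir\'o-Roig, and Nagel \cite{BMMN1,BMMN2} have proved that if all generators have degree $d$, then a general linear form gives an injection $A_{t-1}\to A_t$ for $t\leq (3d-1)/2$.

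Our main result establishes the MRP in codimension three.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be a field of characteristic zero, and let $A=\Bbbk[x,y,z]/(f_1,f_2,f_3)$ be any artinian complete intersection. Let $s=\deg f_1+\deg f_2+\deg f_3-3$ be its socle degree. Then for every $e\geq 1$ and a general form $g$ of degree $e$, the map
$$\times g\colon A_i\to A_{i+e}$$
is injective if $2i+e\leq s$, and surjective if $2i+e\geq s$. In particular, $A$ has the MRP.
\end{theorem}

We obtain it from a cohomological version of the Grauert--M\"ulich theorem that is valid for plane curves of every degree. No stability assumption is needed.

\begin{theorem}\label{thm:bundle}
Let $E$ be a vector bundle of rank two on the projective plane over a field of characteristic zero. Then for every $e\geq1$ and a general form $g$ of degree $e$, the map
$$\times g\colon H^1(E(t-e))\to H^1(E(t))$$
is injective if $c_1(E)+2t\leq e-3$, and surjective if $c_1(E)+2t\geq e-3$.
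\end{theorem}

In geometric terms, if $c_1(E)\leq e-3$, then every section of $E$ over a general plane curve of degree $e$ extends to the plane. The case $e=1$ of Theorem \ref{thm:bundle} is due to Failla, Flores, and Peterson \cite{FFP}. The case $e=2$ is in \cite{Ma}; see also \cite{Vi}.

Theorem \ref{thm:main} shows that Fr\"oberg's formula for four ternary forms holds when only one of them is general. It also has a consequence in codimension four. For a power series $F$, let $[F]$ be the series obtained by deleting all terms from the first non-positive coefficient on.

\begin{corollary}\label{cor:main}
Let $\Bbbk$ be a field of characteristic zero, let $f_1,f_2,f_3$ be an arbitrary regular sequence of forms of degrees $d_1,d_2,d_3$ in $R=\Bbbk[x_1,\ldots,x_n]$, and let $f_4\in R$ be a general form of any degree $d_4\geq 1$.
\begin{enumerate}
\item If $n=3$, then $R/(f_1,\ldots,f_4)$ has the Hilbert series
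$$\left[\frac{(1-T^{d_1})(1-T^{d_2})(1-T^{d_3})(1-T^{d_4})}{(1-T)^3}\right],$$
and it has the WLP.
\item If $n=4$, then the complete intersection $R/(f_1,\ldots,f_4)$ has the WLP.
\end{enumerate}
\end{corollary}

The proofs of these three statements are completed in Section \ref{sec:proof}.

Some assumption on $f_4$ is necessary in (1), as the Togliatti system $(x_1^3,x_2^3,x_3^3,x_1x_2x_3)$ fails the WLP \cite{BK}. We stress that we do not prove the SLP in codimension three, nor the WLP for all complete intersections of codimension four. In Section \ref{sec:remark} we explain where the method stops.

\section{Preliminaries and an overview of the paper}\label{sec:prel}

All fields have characteristic zero. Over a field $K$ we write $S=K[x,y,z]$ and $\mm=(x,y,z)$, and we set $S_t=0$ for $t<0$.

Multiplication by $g\in S_e$ between two fixed graded pieces of a module is given by a matrix whose entries are linear in the coefficients of $g$. Its rank for general $g$ therefore equals its rank for the \emph{generic} form, whose coefficients are indeterminates. This rank does not change under field extensions. A vector bundle on $\PP^2$ is defined over a finitely generated field, and such a field embeds in $\CC$. Hence it suffices to prove Theorem \ref{thm:bundle} over $\CC$.

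We denote the Hilbert series of a standard graded artinian algebra $B$ by $H_B$. A form $f$ of degree $e$ has maximal rank on $B$ in all degrees if and only if
\begin{equation}\label{eq:series}
H_{B/(f)}=[(1-T^e)H_B].
\end{equation}
This holds because $B/(f)$ vanishes in all higher degrees once it vanishes in one degree. It is immediate from the definition of truncation that
\begin{equation}\label{eq:trunc}
[(1-T^e)[F]]=[(1-T^e)F].
\end{equation}

The ring $S$ acts on the dual spaces $S_t^*$ by contraction. For $f\in S_j$ and $\varphi\in S_t^*$, the functional $f\circ\varphi\in S_{t-j}^*$ is given by $(f\circ\varphi)(u)=\varphi(fu)$. For $p\in K^3$ we write $\ev_p$ for evaluation at $p$.

Let $C=V(g)$ be a smooth plane curve of degree $e$. Then $H^0(\OO_C(t))=(S/(g))_t$ and $\omega_C=\OO_C(e-3)$. By Serre duality, we identify a class in $H^1(\OO_C(t))$ with a functional on $S_{e-3-t}$ that vanishes on the multiples of $g$. Multiplying a class by a form then corresponds to contraction. For $t\leq -3$ we have $S_{e-3-t}=S_e\cdot S_{-3-t}$, and so
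\begin{equation}\label{eq:nosocle}
\text{if } t\leq -3, \text{ then a class in } H^1(\OO_C(t)) \text{ annihilated by } S_e \text{ is zero.}
\end{equation}

We need two standard lemmas.

\begin{lemma}\label{lem:local}
Let $\Phi\colon F_1\to F_0$ be a graded map of finitely generated free $S$-modules, and let $\mathcal N$ be the sheaf on $\PP^2$ associated with $\ker\Phi$. Then $H^0_\mm(\coker\Phi)\cong\bigoplus_t H^1(\mathcal N(t))$ as graded $S$-modules.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the sheaf associated with the image of $\Phi$. Line bundles on $\PP^2$ have no first cohomology, so both modules are equal to $\bigl(\bigoplus_t H^0(\mathcal A(t))\bigr)/\Phi(F_1)$.
\end{proof}

\begin{lemma}\label{lem:pic}
Let $g$ be the generic ternary form of degree $e$. Let $K$ be obtained from $\CC$ by adjoining the coefficients of $g$ and finitely many further indeterminates. Then every effective divisor on the smooth curve $C=V(g)\subset\PP^2_K$ is cut out by a form with coefficients in $K$.
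\end{lemma}

\begin{proof}
Write $K$ as the function field of an affine space $\mathbb A$ in the evident way. The incidence variety $X\subset\mathbb A\times\PP^2$ defined by $g$ is a vector bundle over $\PP^2$. So it is smooth, and $\Pic X$ is generated by $\OO(1)$. The curve $C$ is the generic fibre of $X\to\mathbb A$. Taking closures of divisors shows that $\Pic X\to\Pic C$ is surjective. Thus every effective divisor on $C$ is the divisor of a section of some $\OO_C(a)$, and such a section is given by a form.
\end{proof}

\subsection*{Outline of the method}

Suppose that $c=c_1(E)\leq e-3$, and that a section $\sigma$ of $E$ over the generic curve $C$ of degree $e$ does not extend to the plane. As in the proof of the Grauert--M\"ulich theorem \cite{OSS}, we differentiate $\sigma$ with respect to the curve. This produces a $1$-form $\eta=\sigma\wedge d\sigma$ on the parameter space, with values in $S_c$.

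For lines and conics we have $c<0$, so $\eta$ vanishes and the line spanned by $\sigma$ does not depend on the curve. For $e\geq 3$ there is no such vanishing, and this is the difficulty. We overcome it in three steps.
\begin{enumerate}
\item Working to second order along $C$, we find three classes $\xi,\lambda,\nu$ in the first cohomology of line bundles on $C$. They satisfy two relations involving $\eta$.
\item These relations force $\lambda$ to be supported on a finite subscheme of the plane. By Lemma \ref{lem:pic} this subscheme misses $C$, and it follows that $\nu=0$.
\item The vanishing of $\nu$ makes the kernel of $\eta$ integrable. Along a leaf, the lines spanned by $\sigma$ glue to a line subbundle of $E$ near the curve. This subbundle comes from a global section of $E$, which extends $\sigma$.
\end{enumerate}

Several ingredients have well-known sources. The use of the Picard group of a generic hypersurface is as in Mehta and Ramanathan \cite{MR}. The relations in step (1) resemble the flat extension condition of Curto and Fialkow \cite{CF}. The skew form used in step (2) is a Strassen commutator \cite{Str}, and finite schemes apolar to ternary forms are studied at length in \cite{IK}. The regularity estimate in that step follows the method of \cite{GLP}. The dimension count in step (3) is a classical argument for subvarieties with ample normal bundle; see \cite{Ha}.

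\subsection*{Plan of the paper}

Section \ref{sec:algebra} contains the commutative algebra needed for step (2). In Section \ref{sec:generic} we derive the relations and prove that $\nu=0$. In Section \ref{sec:extend} we carry out step (3). The statements of the introduction are deduced in Section \ref{sec:proof}, and Section \ref{sec:remark} discusses the hypotheses.

\section{Functionals supported on a finite scheme}\label{sec:algebra}

In this section $K$ is any field of characteristic zero. We begin with a lemma on linearly presented modules with few generators.

\begin{lemma}\label{lem:linear}
Let $c\geq 0$, and let $N$ be a graded $S$-module with a presentation
$$S(-c-2)^p\to S(-c-1)^q\to N\to 0,\qquad q\leq c+1.$$
Suppose that the sheaf associated with $N$ is $\OO_\Gamma$ for a closed subscheme $\Gamma\subset\PP^2$. Then $\Gamma$ is finite, and $H^0_\mm(N)_t=0$ for $t\geq c+1+q$.
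\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed and that $q\geq1$. After adding zero columns we may also assume that $p\geq q+2$. Sheafifying and twisting by $c+1$ gives an exact sequence
$$\OO(-1)^p\xrightarrow{\ \Phi\ }\OO^q\to\OO_\Gamma(c+1)\to0.$$

Suppose that $\Gamma$ contains an integral curve of degree $a$, and pull the sequence back to its normalization $Y$. The kernel $\mathcal R$ of $\OO_Y^q\to\OO_Y(c+1)$ has rank $q-1$ and degree $-(c+1)a$. It is a quotient of $\OO_Y(-1)^p$, so $\mathcal R(1)$ is globally generated. Hence $(q-1)a-(c+1)a\geq0$, contradicting $q\leq c+1$. So $\Gamma$ is finite.

Let $\mathcal N=\ker\Phi$. By Lemma \ref{lem:local}, it remains to show that $H^1(\mathcal N(t))=0$ for $t\geq q$. The Buchsbaum--Rim complex of $\Phi$ has the form
$$\cdots\to\OO(-q-2)^{b_3}\to\OO(-q-1)^{b_2}\to\OO(-1)^p\to\OO^q,$$
and it is exact wherever $\Phi$ is surjective \cite[Appendix A2.6]{Ei}, that is, outside $\Gamma$. Let $\mathcal N'$ be the image and $\mathcal Z$ the kernel of $\OO(-q-1)^{b_2}\to\mathcal N$. Both $\mathcal N/\mathcal N'$ and the cokernel of $\OO(-q-2)^{b_3}\to\mathcal Z$ have finite support. We therefore get maps
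$$H^1(\mathcal N(t))\twoheadleftarrow H^1(\mathcal N'(t))\hookrightarrow H^2(\mathcal Z(t))\twoheadleftarrow H^2(\OO(t-q-2))^{b_3}.$$
The last group vanishes for $t\geq q$.
\end{proof}

The next proposition is the key to the proof.

\begin{proposition}\label{prop:flat}
Let $0\leq c\leq e-3$. Let $\xi\in S_{2c}^*$, $\lambda\in S_{c+e}^*$, and $\nu\in S_{2e}^*$, and let $\eta\colon S_e\to S_c$ be a linear map such that
\begin{align}
\lambda(hu)&=\xi(\eta(h)u)&&\text{for all } h\in S_e,\ u\in S_c,\label{eq:flat1}\\
\nu(hh')&=\lambda(\eta(h)h')&&\text{for all } h,h'\in S_e.\label{eq:flat2}
\end{align}
Then there is a subspace $L\subset S_{c+1}$ with the following properties.
\begin{enumerate}
\item We have $L\circ\lambda=0$, and the scheme $\Gamma$ defined by $L$ is finite, possibly empty.
\item If some $g\in S_e$ satisfies $g\circ\lambda=0$ and $V(g)\cap\Gamma=\emptyset$, then $\nu=0$.
\end{enumerate}
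\end{proposition}

\begin{proof}
The proof has four steps.

\smallskip
{\bf Reduction to a non-degenerate $\xi$.}
The conclusion involves only $\lambda$ and $\nu$, so we are free to change $\xi$ and $\eta$. Suppose that the bilinear form $(u,u')\mapsto\xi(uu')$ on $S_c$ has a non-zero element $v$ in its radical. Choose $p\in K^3$ with $v(p)\neq0$, and put
$$\xi'=\xi+\ev_p,\qquad \eta'(h)=\eta(h)-\frac{\eta(h)(p)}{v(p)}\,v.$$
Then $\eta'(h)(p)=0$, so $\xi'(\eta'(h)u)=\xi(\eta(h)u)$ and \eqref{eq:flat1} still holds. By \eqref{eq:flat1} we have $\lambda(vh')=\xi(\eta(h')v)=0$, so \eqref{eq:flat2} still holds as well.

If $u$ lies in the radical of $\xi'$, then $0=\xi'(uv)=u(p)v(p)$. Hence $u(p)=0$, and $u$ lies in the radical of $\xi$. As $v(p)\ne0$, the radical has become strictly smaller. Repeating this, we may assume that $\xi$ is non-degenerate on $S_c$.

For $\varphi\in S_c^*$, let $\kappa(\varphi)\in S_c$ be the unique form with $\kappa(\varphi)\circ\xi=\varphi$. The pairing $\langle\varphi,\psi\rangle=\psi(\kappa(\varphi))$ on $S_c^*$ is symmetric, and the hypotheses become
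\begin{equation}\label{eq:kappa}
\eta(h)=\kappa(h\circ\lambda),\qquad\langle h\circ\lambda,h'\circ\lambda\rangle=\nu(hh').
\end{equation}

Let $I\subset S$ be the annihilator of $\xi$. Then $S/I$ is artinian Gorenstein of socle degree $2c$, and $I_c=0$. The orthogonal complement of $I_{c+1}$ is $I_{c+1}^\perp=S_{c-1}\circ\xi$, so $\dim I_{c+1}=\dim S_{c+1}-\dim S_{c-1}=2c+3$. The generators of $I$ have degree at least $c+1$, and their syzygies have degree at least $c+2$. The minimal free resolution of $S/I$ is self-dual \cite{BE}, so it must be
\begin{equation}\label{eq:res}
0\to S(-2c-3)\to S(-c-2)^{2c+3}\to S(-c-1)^{2c+3}\to S.
\end{equation}
We define
$$L=\{f\in I_{c+1}: f\circ\lambda=0\},\qquad q=\dim I_{c+1}/L.$$
Then $L^\perp=I_{c+1}^\perp+S_{e-1}\circ\lambda$ in $S_{c+1}^*$, and $q=\dim L^\perp/I_{c+1}^\perp$.

\smallskip
{\bf The inequality $q\leq c+1$.}
For linear forms $l,m$ and $\varphi\in S_{c+1}^*$, put
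$$M_{l,m}(\varphi)=l\,\kappa(m\circ\varphi)-m\,\kappa(l\circ\varphi)\in S_{c+1}.$$
Then
$$\psi(M_{l,m}(\varphi))=\langle l\circ\psi,m\circ\varphi\rangle-\langle m\circ\psi,l\circ\varphi\rangle$$
is a skew-symmetric form on $S_{c+1}^*$. If $\varphi=u\circ\xi$ with $u\in S_{c-1}$, then $M_{l,m}(\varphi)=lmu-mlu=0$. So $I_{c+1}^\perp$ lies in the radical. If $\varphi=w\circ\lambda$ and $\psi=w'\circ\lambda$ with $w,w'\in S_{e-1}$, then by \eqref{eq:kappa} the form takes the value $\nu(lmww')-\nu(lmww')=0$. Therefore $L^\perp$ is isotropic, which means that $M_{l,m}(L^\perp)\subset L$. In particular,
\begin{equation}\label{eq:koszul}
l\,\eta(mw)-m\,\eta(lw)\in L\qquad\text{for all } l,m\in S_1,\ w\in S_{e-1}.
\end{equation}

Now let $l$ and $m$ be linearly independent, with common zero $p\neq 0$, and suppose that $M_{l,m}(\varphi)=0$. By unique factorization there is $u\in S_{c-1}$ with $\kappa(l\circ\varphi)=lu$ and $\kappa(m\circ\varphi)=mu$. Then $\varphi-u\circ\xi$ is annihilated by $l$ and $m$, so it is a multiple of $\ev_p$.

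Thus the induced skew form on $S_{c+1}^*/I_{c+1}^\perp$ has its radical contained in the span of $\ev_p$. This space has the odd dimension $2c+3$, so the radical is exactly that line. The isotropic subspace $L^\perp/I_{c+1}^\perp$ therefore has dimension $q\leq c+2$, and in particular $L\neq0$. We may then choose $l$ and $m$ so that $L$ does not vanish at $p$. Now $L^\perp/I_{c+1}^\perp$ meets the radical trivially, and hence $q\leq c+1$.

\smallskip
{\bf The scheme $\Gamma$.}
By \eqref{eq:res}, the module $N=I/(L)$ has a presentation as in Lemma \ref{lem:linear}. It is a submodule of $S/(L)$, and the two agree in degrees greater than $2c$. So its sheaf is $\OO_\Gamma$, and $\Gamma$ is finite by the lemma. This proves (1).

We have $c+e\geq 2c+3>c+1+q$. So the lemma also gives $H^0_\mm(S/(L))_{c+e}=H^0_\mm(N)_{c+e}=0$. In other words, $(L)$ agrees with the saturated ideal $I_\Gamma$ in degree $c+e$. Consequently,
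\begin{equation}\label{eq:support}
\lambda\text{ vanishes on }(I_\Gamma)_{c+e}.
\end{equation}

\smallskip
{\bf The vanishing of $\nu$.}
Choose a linear form $l$ that vanishes at no point of $\Gamma$. By \eqref{eq:koszul} we have $\eta(mw)=(m/l)\,\eta(lw)$ on $\Gamma$. Applying this to each of the $e$ factors of a monomial, and using linearity, we get
$$\eta(h)|_\Gamma=\theta\cdot h|_\Gamma\quad\text{for all }h\in S_e,\qquad\text{where }\theta=\frac{\eta(l^e)}{l^e}\in H^0(\OO_\Gamma(c-e)).$$
Let $g$ be as in (2). Then $\eta(g)=\kappa(g\circ\lambda)=0$, and $g$ is invertible on $\Gamma$. So $\theta=0$, that is, $\eta(S_e)\subset I_\Gamma$. Now \eqref{eq:flat2} and \eqref{eq:support} give $\nu(hh')=0$ for all $h,h'\in S_e$.
\end{proof}

\section{Sections over the generic plane curve}\label{sec:generic}

In this section and the next one we assume that $E$ is a rank two bundle on $\PP^2_\CC$ and that $e\geq 1$ is an integer such that
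\begin{equation}\tag{$*$}\label{eq:star}
c:=c_1(E)\leq e-3,\quad\text{and}\quad\times g\colon H^1(E(-e))\to H^1(E)\text{ is injective for no }g\in S_e.
\end{equation}
Our aim is to reach a contradiction. Since $H^1(E(-t))=0$ for large $t$, there is a largest $t\geq0$ for which $E(-t)$ satisfies \eqref{eq:star}. We replace $E$ by this twist, and we fix an isomorphism $\bigwedge^2E\cong\OO(c)$.

\subsection{The generic section}

Let $g$ be the generic form of degree $e$, and let $K_0$ be the field generated over $\CC$ by its coefficients. Let $\sigma^{(1)},\ldots,\sigma^{(r)}$ be a $K_0$-basis for the sections of $E$ over the curve $V(g)$. Take new indeterminates $t_1,\ldots,t_r$, and set
$$K=K_0(t_1,\ldots,t_r),\qquad\sigma=t_1\sigma^{(1)}+\cdots+t_r\sigma^{(r)}.$$
For the rest of the section, $S$, $\PP^2$, $E$, and $C=V(g)$ are taken over $K$. Consider the exact sequences
$$H^0(E(t))\to H^0(E(t)|_C)\to H^1(E(t-e))\xrightarrow{\times g}H^1(E(t)).$$
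By \eqref{eq:star}, the section $\sigma$ does not extend to $\PP^2$. By the choice of twist, every section of $E(t)|_C$ with $t<0$ does extend.

\begin{lemma}\label{lem:nozero}
The section $\sigma$ has no zeros on $C$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:pic}, its divisor of zeros is cut out by a form $u$ of degree $a\geq1$. Then $\sigma=u\sigma'$ with $\sigma'\in H^0(E(-a)|_C)$. Since $\sigma'$ extends to $\PP^2$, so does $\sigma$, a contradiction.
\end{proof}

We therefore have an exact sequence
\begin{equation}\label{eq:ext}
0\to\OO_C\xrightarrow{\ \sigma\ }E|_C\xrightarrow{\ \sigma\wedge\ }\OO_C(c)\to0.
\end{equation}
Let $\xi\in H^1(\OO_C(-c))$ be its class, so that the connecting map $H^0(\OO_C(c))\to H^1(\OO_C)$ is $u\mapsto u\xi$. Note that $H^0(\OO_C(c))=S_c$, because $c<e$.

\subsection{Differentiating the section}

Let $U_0,U_1,U_2$ be the standard affine charts of $\PP^2$, and let $U_{ij}=U_i\cap U_j$. We compute cohomology with this cover, and the coboundary of $(a_i)$ is $(a_j-a_i)$.

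Since $E$ is defined over $\CC$, each derivation $\partial\in\Der_\CC(K)$ acts coefficientwise on $S$, and on the sections of $E(t)$ and $\OO(t)$ over $U_i$ and $U_{ij}$. It satisfies the Leibniz rule for products and for $\wedge$. We write
$$h_\partial=\partial g\in S_e.$$
The map $\partial\mapsto h_\partial$ is $K$-linear. It is surjective, since the partial derivatives of $g$ with respect to its coefficients are the monomials of degree $e$.

\begin{lemma}\label{lem:lifts}
There are sections $\sigma_i$ of $E$ over $U_i$ that restrict to $\sigma$ on $C$ and satisfy
\begin{equation}\label{eq:transition}
\sigma_j=(1+g\lambda_{ij})\sigma_i+g^2\tau_{ij}
\end{equation}
for some sections $\lambda_{ij}$ of $\OO(-e)$ and $\tau_{ij}$ of $E(-2e)$ over $U_{ij}$.
\end{lemma}

\begin{proof}
Start with arbitrary lifts $\sigma_i$, and write $\sigma_j-\sigma_i=g\rho_{ij}$. Applying a derivation gives
\begin{equation}\label{eq:first}
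\partial\sigma_j-\partial\sigma_i=h_\partial\rho_{ij}\quad\text{on }C.
\end{equation}
So the cocycle $(\sigma\wedge\rho_{ij})$, with values in $\OO_C(c-e)$, becomes a coboundary after multiplication by any $h_\partial$. Since $c-e\leq-3$, it is a coboundary by \eqref{eq:nosocle}.

The second map in \eqref{eq:ext} is surjective and $U_i$ is affine. Hence there are sections $\rho_i$ of $E(-e)$ over $U_i$ with $\sigma\wedge\rho_{ij}=\sigma\wedge(\rho_j-\rho_i)$ on $C$. After replacing $\sigma_i$ by $\sigma_i-g\rho_i$, we have $\sigma\wedge\rho_{ij}=0$ on $C$. Then $\rho_{ij}$ is a multiple of $\sigma_i$ modulo $g$, which is \eqref{eq:transition}.
\end{proof}

We fix such lifts. On $C$ we have $\rho_{ij}=\lambda_{ij}\sigma$, so the $\lambda_{ij}$ restrict to a cocycle. Put $\nu_{ij}=-\sigma\wedge\tau_{ij}$, which is the restriction to $C$ of $-(\sigma_i\wedge\sigma_j)/g^2$. In a bundle of rank two we have the identity
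$$(\sigma_i\wedge\sigma_j)\sigma_k+(\sigma_j\wedge\sigma_k)\sigma_i+(\sigma_k\wedge\sigma_i)\sigma_j=0.$$
Dividing it by $g^2$ and restricting to $C$ shows that $(\nu_{ij})$ is a cocycle too. We obtain classes
$$\lambda\in H^1(\OO_C(-e)),\qquad\nu\in H^1(\OO_C(c-2e)).$$

By \eqref{eq:first},
\begin{equation}\label{eq:first2}
\partial\sigma_j-\partial\sigma_i=h_\partial\lambda_{ij}\sigma\quad\text{on }C.
\end{equation}
So the sections $\sigma\wedge\partial\sigma_i$ glue to a section of $\OO_C(c)$, that is, to a form $\eta(\partial)\in S_c$. This form depends $K$-linearly on $\partial$. We define sections $\beta_i(\partial)$ of $\OO(c-e)$ over $U_i$ by
\begin{equation}\label{eq:beta}
\sigma_i\wedge\partial\sigma_i=\eta(\partial)+g\,\beta_i(\partial).
\end{equation}

\begin{lemma}\label{lem:relations}
For every derivation $\partial$ we have
\begin{equation}\label{eq:second}
\beta_j(\partial)-\beta_i(\partial)=2\bigl(\eta(\partial)\lambda_{ij}-h_\partial\nu_{ij}\bigr)\quad\text{on }C.
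\end{equation}
Moreover,
\begin{align}
h_\partial\lambda&=\eta(\partial)\xi&&\text{in }H^1(\OO_C),\label{eq:rel1}\\
h_\partial\nu&=\eta(\partial)\lambda&&\text{in }H^1(\OO_C(c-e)).\label{eq:rel2}
\end{align}
\end{lemma}

\begin{proof}
Put $a=1+g\lambda_{ij}$. By \eqref{eq:transition}, modulo $g^2$ we have
$$\sigma_j\equiv a\sigma_i,\qquad\partial\sigma_j\equiv(\partial a)\sigma_i+a\,\partial\sigma_i+2gh_\partial\tau_{ij}.$$
It follows that
$$\sigma_j\wedge\partial\sigma_j\equiv(1+2g\lambda_{ij})\,\sigma_i\wedge\partial\sigma_i+2gh_\partial\,\sigma_i\wedge\tau_{ij}\pmod{g^2}.$$
Substituting \eqref{eq:beta} and dividing by $g$ gives \eqref{eq:second}, which implies \eqref{eq:rel2}. The sections $\partial\sigma_i|_C$ are local preimages of $\eta(\partial)$ in \eqref{eq:ext}, so \eqref{eq:rel1} follows from \eqref{eq:first2}.
\end{proof}

\subsection{The kernel of $\eta$}

We now consider the $K$-vector spaces
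$$\DD=\{\partial\in\Der_\CC(K):\eta(\partial)=0\},\qquad W=\{h_\partial:\partial\in\DD\}\subset S_e.$$

\begin{lemma}\label{lem:W}
We have $W=\{h\in S_e:h\lambda=0\}$.
\end{lemma}

\begin{proof}
The inclusion of $W$ in the right-hand side follows from \eqref{eq:rel1}. Conversely, suppose that $h\lambda=0$, and choose $\partial$ with $h_\partial=h$. Then $\eta(\partial)\xi=0$. By \eqref{eq:ext}, there are $b_1,\ldots,b_r\in K$ with $\eta(\partial)=\sigma\wedge\sum_a b_a\sigma^{(a)}$. The derivation $\partial/\partial t_a$ annihilates $g$, and $\eta(\partial/\partial t_a)=\sigma\wedge\sigma^{(a)}$. So $\partial-\sum_a b_a\,\partial/\partial t_a$ lies in $\DD$ and sends $g$ to $h$.
\end{proof}

\begin{proposition}\label{prop:nu}
We have $\nu=0$, and the forms in $W$ have no common zero on $C$.
\end{proposition}

\begin{proof}
If $c<0$, then $\eta=0$. So $W=S_e$, and $\nu=0$ by \eqref{eq:rel2} and \eqref{eq:nosocle}.

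Assume that $c\geq0$. Choose derivations $\partial_h$, depending linearly on $h\in S_e$, with $\partial_hg=h$, and write $\eta(h)=\eta(\partial_h)$. By Serre duality, $\xi$, $\lambda$, and $\nu$ are functionals on the forms of degrees $e-3+c$, $2e-3$, and $3e-3-c$, respectively. For any $w\in S_{e-3-c}$ we thus get functionals
$$w\circ\xi\in S_{2c}^*,\qquad w\circ\lambda\in S_{c+e}^*,\qquad w\circ\nu\in S_{2e}^*.$$
Evaluate \eqref{eq:rel1} on $wS_c$ and \eqref{eq:rel2} on $wS_e$. This shows that these three functionals, together with $\eta$, satisfy the hypotheses of Proposition \ref{prop:flat}. Let $L_w\subset S_{c+1}$ and $\Gamma_w$ be the subspace and the finite scheme that it provides.

We claim that $\Gamma_w\cap C=\emptyset$. Suppose that a closed point $p$ of $C$ lies in $\Gamma_w$. By Lemma \ref{lem:pic}, the divisor $p$ is cut out on $C$ by a form $u$ of positive degree. Then every form vanishing at $p$ lies in the ideal $(u,g)$. Since $c+1<e$, we get $L_w\subset(u)$. So $\Gamma_w$ contains the curve $V(u)$, which is impossible. This proves the claim.

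Since $\lambda$ is a class on $C$, we have $g\circ\lambda=0$. So Proposition \ref{prop:flat}(2) gives $w\circ\nu=0$. This holds for every $w\in S_{e-3-c}$, and hence $\nu=0$.

Finally, $L_w$ annihilates $w\circ\lambda$, so $wL_wS_2\subset W$ by Lemma \ref{lem:W}. Given a point of $C$, choose $w$ that does not vanish there. By the claim, some form in $wL_wS_2$ does not vanish there either.
\end{proof}

\section{Extending the section to the plane}\label{sec:extend}

We keep the notation of Section \ref{sec:generic}. The vanishing of $\nu$ enters through the following lemma.

\begin{lemma}\label{lem:bracket}
The space $\DD$ is closed under the Lie bracket.
\end{lemma}

\begin{proof}
Since $\nu=0$, there are sections $\tau_i$ of $E(-2e)$ over $U_i$ with $\nu_{ij}=\sigma\wedge(\tau_j-\tau_i)$ on $C$. Replace $\sigma_i$ by $\sigma_i+g^2\tau_i$. This preserves the form of \eqref{eq:transition}, does not change $\eta$, and makes every $\nu_{ij}$ equal to zero.

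Let $\partial\in\DD$. By \eqref{eq:second}, the $\beta_i(\partial)$ now glue to a section of $\OO_C(c-e)$, and such a section is zero. So $\sigma_i\wedge\partial\sigma_i$ is divisible by $g^2$. For $\partial,\partial'\in\DD$, the Leibniz rule gives
$$\sigma_i\wedge[\partial,\partial']\sigma_i=\partial(\sigma_i\wedge\partial'\sigma_i)-\partial'(\sigma_i\wedge\partial\sigma_i)-2\,\partial\sigma_i\wedge\partial'\sigma_i.$$
The first two terms on the right are derivatives of multiples of $g^2$, so they vanish on $C$. The third term vanishes on $C$ because $\partial\sigma_i$ and $\partial'\sigma_i$ are both multiples of $\sigma$ there. Hence $\eta([\partial,\partial'])=0$.
\end{proof}

We now return to the complex numbers and use the analytic topology.

\begin{lemma}\label{lem:leaf}
There exist
\begin{itemize}
\item a smooth curve $C_0\subset\PP^2_\CC$ of degree $e$,
\item a nowhere vanishing section $\sigma_0$ of $E|_{C_0}$ that does not extend to $\PP^2$,
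\item a connected open neighbourhood $U$ of $C_0$, and
\item a holomorphic line subbundle $\Lambda\subset E|_U$,
\end{itemize}
such that $\sigma_0$ spans $\Lambda|_{C_0}$.
\end{lemma}

\begin{proof}
The field $K$ is the function field of an affine space, and its derivations are the rational vector fields on that space. Choose a $K$-basis $\partial_1,\ldots,\partial_m$ of $\DD$. On a small enough Zariski open subset $X\neq\emptyset$ of the affine space, the following statements hold.
\begin{enumerate}
\item For $b\in X$, the form $g$ specializes to the equation of a smooth curve $C_b$, and the $\sigma_i$ are regular on $X\times U_i$. The resulting section $\sigma_b$ of $E|_{C_b}$ has no zeros, and its image in $H^1(E(-e))$ is non-zero.
\item The vector fields $\partial_1,\ldots,\partial_m$ are regular and span an involutive subbundle of the tangent bundle of $X$.
\item The sections $\sigma_i\wedge\partial_k\sigma_i$ vanish on $C_b\cap U_i$ for all $b\in X$.
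\item The forms $\partial_1g,\ldots,\partial_mg$ have no common zero on any $C_b$.
\end{enumerate}
Indeed, each statement holds at the generic point, by Lemma \ref{lem:nozero}, Lemma \ref{lem:bracket}, the definition of $\DD$, and Proposition \ref{prop:nu}, respectively. For the absence of zeros on a whole open set we use that $\PP^2$ is proper.

Fix $b_0\in X$, and put $C_0=C_{b_0}$ and $\sigma_0=\sigma_{b_0}$. By the Frobenius theorem, the subbundle in (2) has an integral manifold $B$ through $b_0$. Consider the complex manifold
$$Z=\{(b,p)\in B\times\PP^2:p\in C_b\},$$
with its projection $\pi\colon Z\to\PP^2$. Let $\PP(E)$ be the bundle of lines in the fibres of $E$, and let $\Psi\colon Z\to\PP(E)$ send $(b,p)$ to the line spanned by $\sigma_b(p)$.

By (4), at each point $(b,p)$ of $Z$ the equation $g$ has a non-zero derivative in some direction tangent to $B$. So $\pi$ is a submersion. Along a fibre of $\pi$ the point $p$ is fixed, and $b$ moves in directions spanned by the $\partial_k$. By (3), the derivative of $\sigma_i(b,p)$ in such a direction is a multiple of $\sigma_b(p)$. So $\Psi$ is locally constant on the fibres of $\pi$.

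Therefore, for each $p\in C_0$ there is a unique germ $\psi_p$ at $p$ of a holomorphic section of $\PP(E)$ such that $\Psi=\psi_p\circ\pi$ near $(b_0,p)$. By uniqueness, a representative of $\psi_p$ also represents $\psi_{p'}$ for all $p'\in C_0$ close to $p$. As $C_0$ is compact and connected, these germs come from a single section of $\PP(E)$ over a connected neighbourhood $U$ of $C_0$. This section is the required subbundle $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:nostar}
No rank two bundle on $\PP^2_\CC$ satisfies \eqref{eq:star}.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $C_0$, $\sigma_0$, $U$, and $\Lambda$ be as in Lemma \ref{lem:leaf}. The line bundle $Q=E|_U/\Lambda$ restricts to $\OO_{C_0}(c)$. Filter the holomorphic sections of $Q(n)$ by their order of vanishing along $C_0$. Since $U$ is connected, only the zero section vanishes to infinite order. The $j$th graded piece embeds in $H^0(\OO_{C_0}(c+n-je))$. Hence
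$$\dim H^0(U,Q(n))\leq\sum_{j\geq0}h^0(\OO_{C_0}(c+n-je))=\dim S_{c+n}=\tfrac12n^2+O(n).$$
On the other hand, $h^0(\PP^2,E(n))=n^2+O(n)$. So for large $n$ there is a non-zero global section $\rho$ of $E(n)$ whose restriction to $U$ lies in $\Lambda(n)$.

Divide $\rho$ by the equation of the divisorial part of its zero locus, and adjust $n$ accordingly. Then $\rho$ still lies in $\Lambda(n)$, and it has only finitely many zeros. But a section of a line bundle on the surface $U$ has no isolated zeros. So $\rho$ has no zeros on $U$.

It follows that $\rho|_{C_0}=v\sigma_0$, where $v$ is a nowhere vanishing section of $\OO_{C_0}(n)$. This forces $n=0$, and $v$ is a non-zero constant. Thus $\sigma_0$ extends to $\PP^2$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
As explained in Section \ref{sec:prel}, we may work over $\CC$. Only finitely many of the groups $H^1(E(t))$ are non-zero, so we may treat each $t$ separately. Let $c=c_1(E)$.

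If $c+2t\leq e-3$, then Proposition \ref{prop:nostar}, applied to $E(t)$, shows that the map is injective for some $g$. Hence it is injective for a general $g$.

Suppose that $c+2t\geq e-3$. Since $E^*\cong E(-c)$, Serre duality identifies the transpose of the map with
$$\times g\colon H^1(E(t'-e))\to H^1(E(t')),\qquad t'=e-3-c-t.$$
We have $c+2t'=2(e-3)-(c+2t)\leq e-3$. So the transpose is injective by the first case, and the map itself is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d_i=\deg f_i$, and let $E$ be the kernel of the surjection
$$(f_1,f_2,f_3)\colon\OO(-d_1)\oplus\OO(-d_2)\oplus\OO(-d_3)\to\OO.$$
It is a rank two bundle with $c_1(E)=-s-3$. By Lemma \ref{lem:local} we have $A\cong\bigoplus_tH^1(E(t))$. Apply Theorem \ref{thm:bundle} with $t=i+e$, and note that $c_1(E)+2t-(e-3)=2i+e-s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
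Let $n=3$, and put $A=R/(f_1,f_2,f_3)$ and $B=A/(f_4)$. Theorem \ref{thm:main} and \eqref{eq:series} give $H_B=[(1-T^{d_4})H_A]$, which is the stated formula.

Fix a linear form $\ell$ that has maximal rank on $A$, so that $H_{A/(\ell)}=[(1-T)H_A]$. The algebra $A/(\ell)$ has codimension at most two, and so it has the SLP \cite{HMNW}. Therefore a general $f_4$ has maximal rank on it. Using \eqref{eq:trunc} twice, we get
$$H_{B/(\ell)}=\bigl[(1-T^{d_4})[(1-T)H_A]\bigr]=\bigl[(1-T)(1-T^{d_4})H_A\bigr]=[(1-T)H_B].$$
By \eqref{eq:series}, $B$ has the WLP.

Now let $n=4$. The ring $R/(f_1,f_2,f_3)$ is Cohen--Macaulay of dimension one, so it has a linear non-zero-divisor $\ell$. Then $A=R/(f_1,f_2,f_3,\ell)$ is an artinian complete intersection in the three-variable ring $R/(\ell)$. A general $f_4$ is a non-zero-divisor on $R/(f_1,f_2,f_3)$, and its image in $R/(\ell)$ is general. For $B=R/(f_1,\ldots,f_4)$ we have $(1-T)H_B=(1-T^{d_4})H_A$. Theorem \ref{thm:main} gives
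$$H_{B/(\ell)}=H_{A/(f_4)}=[(1-T^{d_4})H_A]=[(1-T)H_B].$$
So $\ell$ has maximal rank on $B$ in every degree.
\end{proof}

Theorem \ref{thm:bundle} also applies to ideals that are not artinian.

\begin{corollary}\label{cor:modules}
Let $\Phi\colon F_1\to F_0$ be a graded map of finitely generated free $S$-modules whose kernel has rank two. Then a general form of any degree has maximal rank on $H^0_\mm(\coker\Phi)$. In particular, this holds for $I^{\mathrm{sat}}/I$, for every non-zero ideal $I\subset S$ generated by three forms.
\end{corollary}

\begin{proof}
The kernel of $\Phi$ is reflexive, so its sheaf on $\PP^2$ is locally free. Apply Lemma \ref{lem:local} and Theorem \ref{thm:bundle}.
\end{proof}

This covers the Jacobian module of every reduced plane curve. For linear forms, that case is due to Dimca and Popescu \cite{DP}.

\section{A closing remark}\label{sec:remark}

The assumption on the characteristic cannot be dropped. In characteristic $p$, every linear form $\ell$ satisfies $\ell^p=0$ in $A=\Bbbk[x,y,z]/(x^p,y^p,z^p)$. So $\times\ell\colon A_{p-1}\to A_p$ is never injective, although $2(p-1)+1\leq s$.

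The assumption on the rank in Theorem \ref{thm:bundle} is essential too, even when $e$ is large.

\begin{example}
Let $e=2k+3$ with $k\geq0$, and choose $d>k$ such that $d^2-\binom{k+2}{2}$ is odd. Let $\phi\colon\PP^2\to\PP^2$ be a morphism given by forms of degree $d$. Let $G$ be the pullback under $\phi$ of the bundle of traceless endomorphisms of the tangent bundle. Then $G$ has rank three, $c_1(G)=0$, and $c_2(G)=3d^2$. The trace form makes $G$ self-dual.

The tangent bundle is simple, and $\phi_*\OO(k)$ is a direct sum of line bundles of non-positive degree. Hence $H^0(G(k))=0$, and also $H^2(G(k))=H^0(G(-k-3))^*=0$. By the Riemann--Roch theorem,
$$h^1(G(k))=3d^2-3\binom{k+2}{2},$$
which is odd. The space $H^1(G(k))$ is dual to $H^1(G(k-e))$. The trace form is symmetric and the cup product on $H^1$ is skew-symmetric. So for every $g\in S_e$, the map $\times g\colon H^1(G(k-e))\to H^1(G(k))$ is given by a skew-symmetric matrix of odd size. It never has maximal rank.
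\end{example}

Finally, the SLP in codimension three would require the conclusion of Theorem \ref{thm:main} for $g=\ell^e$. Our argument uses, in Lemma \ref{lem:lifts} and in Proposition \ref{prop:nu}, that the derivatives of $g$ fill all of $S_e$. The derivatives of $\ell^e$ fill only $\ell^{e-1}S_1$, and so the case of powers of linear forms with $e\geq3$ remains open.

\end{document}
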